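# Exact Haar random fermionic linear optics in logarithmic depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shallowest known circuits that sample fermionic linear optics (FLO) exactly from the Haar measure on $n$ qubits have depth $\Theta(n)$. We reduce the depth to $\Theta(\log n)$, which is optimal, for both active and passive FLO. The circuits use arbitrary two-qubit gates and ancillas that are returned to $|0\rangle$, and they can implement every FLO unitary without error. The gate count, the ancilla count and the classical cost per sample are all $O(n^{\omega+\epsilon})$, where $\omega\le 9/4$ is the matrix multiplication exponent. For nearest-neighbor matchgate circuits without ancillas, we also reduce the number of two-qubit $XX$ rotations in an exact Haar sampler from $n(n-1)$ to $2n^2/3+O(n)$, and we prove that $2/3$ is the best constant.

## I. Introduction

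FLO unitaries, also called matchgate circuits, act linearly on the $2n$ Majorana operators of $n$ fermionic modes [2]. Passive FLO conserve particle number and are labeled by $\mathbb U(n)$. General, or active, FLO are labeled by $\mathbb{SO}(2n)$. Haar random elements of these groups are used in classical shadows [3], benchmarking [4] and fermion sampling [5].

Braccia, Diaz, Larocca, Cerezo and García-Martín [1] sample both Haar measures with brick-wall circuits whose angles are independent. Their active circuit has depth $3n$ and $n(2n-1)$ gates, of which $n(n-1)$ act on two qubits. On a line, linear depth is necessary even for approximate 2-designs [6].

With long-range gates, fermionic permutations have polylogarithmic depth [7]. West, Cerezo and Larocca [8] obtain depth-optimal 3-designs, as well as $\delta$-approximate $k$-designs in depth $O(k^2\log n\log(n/\delta))$. These ancilla-free ensembles have too few parameters to give the Haar measure itself. Ancillas remove this obstruction, but we know of no earlier sublinear-depth circuit for a generic FLO unitary.

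Our main result is such a circuit, of optimal depth. It builds on Nehoran, Slote and Yuen [9], Yuan, Zi and Zhang [10] and Cao [11]. They implement any $d\times d$ unitary on $\log_2 d$ qubits in depth $O(\log d)$, with as few as $O(d^2)$ gates [10]. From them we take three ideas: encoding the input as one excitation of many oscillators, applying three shears, and adding back the residual error. Oh [12] gives a logarithmic-depth simulation of boson sampling.

Applying those theorems to each fermion separately leaves three problems.

- It costs order $n^3$ gates.
- The residual is the error of a discretized circuit on $\Omega(n)$ qubits, and the main theorems of Refs. [9–11] do not bound the cost of computing it. A sampler has to compute it for every sample.
- Active FLO do not act particle by particle.

We give a new discretization whose residual has a closed form, and we process all the particles with a few fast matrix multiplications. This is a low-depth form of quantum mass production [14]. We then reduce active FLO to passive FLO without leaving garbage.

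Our second result stays within the gate set and geometry of Ref. [1]. It keeps their total gate count and classical cost, and uses asymptotically one third fewer two-qubit gates.

## II. Results

In Secs. II A–C, circuits consist of one- and two-qubit gates on arbitrary pairs of qubits. There are no measurements, and all ancillas start and end in $|0\rangle$. Classical cost counts operations on real numbers, including rounding, elementary functions and one-dimensional random draws.

Fix $\epsilon>0$. A *template* is a circuit that depends only on $n$ and $\epsilon$, apart from $O(n^2\log n)$ free single-qubit gates. Our templates are built once, in $\mathrm{poly}(n)$ time. The bound $\omega\le9/4$ [13] is used only to quote numerical exponents.

### A. Haar measure on passive FLO in logarithmic depth

For $S\subseteq[n]$, let $|S\rangle$ be the basis state with the modes in $S$ occupied. The passive FLO unitary of $V\in\mathbb U(n)$ is

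$$\Gamma(V)|S\rangle=\sum_{|T|=|S|}\det(V_{T,S})\,|T\rangle. \tag{1}$$

**Theorem 1.** *There is a template of depth $O(\log n)$, with $O(n^{\omega+\epsilon})$ gates and ancillas, that implements $\Gamma(V)$ exactly for every $V\in\mathbb U(n)$. Its free gates can be computed from $V$ in $O(n^{\omega+\epsilon})$ operations. An exactly Haar random instance can be drawn at the same cost.*

The proof is in the Supplemental Information (SI), Sec. A. The input may be any state, including a superposition of particle numbers. In particular, every Slater determinant can be prepared exactly in depth $O(\log n)$.

### B. Haar measure on active FLO in logarithmic depth

Let $c_{2q-1}=Z_1\cdots Z_{q-1}X_q$ and $c_{2q}=Z_1\cdots Z_{q-1}Y_q$. The unitary $U_O$ of $O\in\mathbb{SO}(2n)$ is fixed up to a phase by $U_Oc_jU_O^\dagger=\sum_kO_{kj}c_k$.

Let $R_j(\theta)$ be the Givens rotation acting as $\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$ on coordinates $j,j+1$. Its unitary is $e^{\theta c_jc_{j+1}/2}$. This is the $Z$ rotation $e^{i\theta Z_q/2}$ for $j=2q-1$, and the $XX$ rotation $e^{i\theta X_qX_{q+1}/2}$ for $j=2q$. Define

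$$D(\boldsymbol\theta)=\prod_{j\text{ odd}}R_j(\theta_j)\prod_{j\text{ even}}R_j(\theta_j),\qquad 1\le j\le 2n-1,$$

so that $U_{D(\boldsymbol\theta)}$ has depth at most three. Let $F$ be a fixed Clifford unitary on $2n$ qubits with $Fc_jF^\dagger=c_{2j-1}$ for $j\le2n$.

**Theorem 2.** *For every $O\in\mathbb{SO}(2n)$ there are $W\in\mathbb O(2n)$ and $\boldsymbol\theta\in[0,\pi]^{2n-1}$, computable in $O(n^3)$ operations, such that up to a phase*

$$U_O\otimes I=P_W\,(U_{D(\boldsymbol\theta)}\otimes I)\,P_W^\dagger,\qquad P_W=F^\dagger\,\Gamma(W)F. \tag{2}$$

*If instead $(W,\boldsymbol\theta)$ is drawn from the probability measure proportional to*

$$d\mu_{\rm Haar}(W)\prod_{j=1}^{2n-1}\sin^{j-1}(\theta_j)\,d\theta_j, \tag{3}$$

*then Eq. (2) defines an exactly Haar random active FLO unitary. Equation (2) has a template of depth $O(\log n)$ with $O(n^{\omega+\epsilon})$ gates and ancillas, and a Haar random instance costs $O(n^{\omega+\epsilon})$ classical operations.*

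The proof is in SI B. Since the distribution is exact, one ensemble of depth $O(\log n)$ is a design of every order with zero error. Any protocol that uses Haar random FLO keeps its guarantees unchanged. For example, the fermion sampling experiment of Ref. [5] can be run in logarithmic depth with its original distribution.

### C. Optimality and intermediate depths

**Proposition 1.** *For Haar-almost every active or passive FLO unitary, every exact circuit has depth at least $\log_2n$ and $\Omega(n^2)$ gates, whatever the number of ancillas.*

The depth in Theorems 1 and 2 is therefore optimal. Logarithmic depth also forces $\Omega(n^2/\log n)$ qubits, so our gate and ancilla counts are within a factor $n^{1/4+\epsilon}$ of optimal. They are optimal up to $n^\epsilon$ if $\omega=2$. One can also interpolate between Ref. [1] and our circuits.

**Corollary 1.** *For $2\le b\le n$, every FLO unitary has an exact circuit of depth $O((n/b)\log b)$ with $O(n^2b^{\omega-2+\epsilon})$ gates and $O(nb^{\omega-1+\epsilon})$ ancillas.*

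Both statements are proved in SI C.

### D. Haar measure with the fewest two-qubit matchgates

We now allow only $Z$ rotations and nearest-neighbor $XX$ rotations, with no ancillas, as in Ref. [1]. Let $\mathcal I=\{\pm\frac12,\dots,\pm(n-\frac12)\}$, and let $h\in\{0,1\}$ have the parity of $n$. For $u\in\mathcal I$, draw the line

$$\ell_u:\quad y\cos\frac{\pi u}{2n}=x\sin\frac{\pi u}{2n}+\sin\frac{\pi(3u+h)}{2n}. \tag{4}$$

Read the crossings from left to right. If $j-1$ lines pass below the crossing of $\ell_u$ and $\ell_v$, apply the gate $e^{\theta_{uv}c_jc_{j+1}/2}$.

**Theorem 3.** *Draw the angles $\theta_{uv}\in[0,2\pi)$ independently, with densities proportional to $|\sin\theta_{uv}|^{|u-v|-1}$. Then this circuit is an exactly Haar random active FLO unitary. It has depth $O(n)$ and $n(2n-1)$ gates, of which $2n^2/3+O(n)$ are $XX$ rotations. Every exact Haar sampler over this gate set uses at least $2n(n-1)/3$ $XX$ rotations almost surely.*

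The proof is in SI D. The lines form a triangle-rich arrangement of the type found by Füredi and Palásti [17], and the saving comes from following almost every $XX$ rotation by two $Z$ rotations. For Clifford FLO, Ref. [18] relates two-qubit counts to even letters in reduced words, which is also the quantity counted here.

## III. Discussion

Exact Haar random FLO require only logarithmic depth once ancillas and long-range gates are available. Both resources are necessary, by parameter counting and by light cones respectively. The result is asymptotic, and its constants, especially those of fast matrix multiplication, are far too large for present devices.

Theorem 3 applies at small sizes on hardware with native $XX$ rotations. For $n=3$ and $n=4$, the count in SI D gives 5 and 10 such gates, against 6 and 12 in Ref. [1]. Its depth bound, which we have not optimized, is $16n$ rather than $3n$.

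We leave two questions open. Can logarithmic depth be reached with $O(n^2)$ gates? Can $2n^2/3$ two-qubit gates be combined with the two-qubit depth of Ref. [1]?

## IV. Methods

The logarithmic-depth construction has four steps.

1. Write an active unitary as a constant-depth circuit conjugated by a passive unitary on twice as many modes.
2. Pass to first quantization, where a passive unitary applies the same matrix to each particle.
3. Apply that matrix through three shears on a lattice. Unbiased rounding and a reweighting make the implemented block an explicit cubic polynomial in the rounded matrix, so its error can be canceled exactly.
4. Perform each shear for all the particles at once, as one matrix product.

For Theorem 3, we extend the turnover rule of Ref. [1] to every reduced word of the reversal permutation. We then choose a word with few even letters.

## References

[1] P. Braccia, N. L. Diaz, M. Larocca, M. Cerezo, D. García-Martín, arXiv:2505.24212.

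[2] R. Jozsa, A. Miyake, Proc. R. Soc. A 464, 3089 (2008).

[3] K. Wan, W. J. Huggins, J. Lee, R. Babbush, Commun. Math. Phys. 404, 629 (2023).

[4] J. Helsen, S. Nezami, M. Reagor, M. Walter, Quantum 6, 657 (2022).

[5] M. Oszmaniec, N. Dangniam, M. E. S. Morales, Z. Zimborás, PRX Quantum 3, 020328 (2022).

[6] M. West et al., arXiv:2506.16005; M. West, M. Cerezo, M. Larocca, arXiv:2608.13528.

[7] N. Maskara et al., arXiv:2509.08898; N. Constantinides et al., arXiv:2510.05099.

[8] M. West, M. Cerezo, M. Larocca, arXiv:2609.26677.

[9] B. Nehoran, J. Slote, H. Yuen, arXiv:2609.40351.

[10] P. Yuan, W. Zi, S. Zhang, arXiv:2610.07010.

[11] C. Cao, arXiv:2610.06551.

[12] C. Oh, arXiv:2609.18907.

[13] OpenAI, *An upper bound of 9/4 for the matrix multiplication exponent*, preprint (2026); R. Pass, arXiv:2610.28627.

[14] W. Kretschmer, *Quantum mass production theorems*, TQC 2023; F. Sun, arXiv:2611.34740.

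[15] D. W. Berry et al., npj Quantum Inf. 4, 22 (2018).

[16] R. Killip, I. Nenciu, Int. Math. Res. Not. 2004, 2665.

[17] Z. Füredi, I. Palásti, Proc. Amer. Math. Soc. 92, 561 (1984).

[18] B. Casas, D. García-Martín, Y. Zhang, arXiv:2610.06768.

[19] C. H. Bennett, IBM J. Res. Dev. 17, 525 (1973); H. J. Hoover, M. M. Klawe, N. J. Pippenger, J. ACM 31, 13 (1984).

[20] G. Brassard, P. Høyer, M. Mosca, A. Tapp, Contemp. Math. 305, 53 (2002); A. Gilyén, Y. Su, G. H. Low, N. Wiebe, STOC 2019.

[21] P. Bürgisser, M. Clausen, M. A. Shokrollahi, *Algebraic Complexity Theory* (Springer, 1997), Ch. 15.

[22] Y. R. Sanders, G. H. Low, A. Scherer, D. W. Berry, Phys. Rev. Lett. 122, 020502 (2019).

[23] F. Mezzadri, Notices Amer. Math. Soc. 54, 592 (2007).

[24] S. Aaronson, D. Gottesman, Phys. Rev. A 70, 052328 (2004).

[25] J.-H. Lu, Transform. Groups 4, 355 (1999).

[26] P. Diaconis, P. J. Forrester, Random Matrices Theory Appl. 6, 1730001 (2017).

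[27] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups* (Springer, 2005), Theorem 3.3.1.

# Supplemental Information

## A. Proof of Theorem 1

We collect some circuit tools, build a circuit for many copies of an orthogonal matrix, and then apply it to fermions.

### 1. Circuit tools

The *block* of a circuit is the operator obtained by fixing all ancillas to $|0\rangle$ at input and output. We use two standard facts.

**Reversible computation [19].** If $f$ has a bounded fan-in Boolean circuit of size $s$ and depth $t$, then $|x,y\rangle\mapsto|x,y\oplus f(x)\rangle$ has size $O(s)$ and depth $O(t+\log s)$. An injective $f$ can be computed in place if its inverse has such a circuit too. Adding a control to a quantum circuit of size $s$ and depth $t$ gives the same bounds.

**Exact amplification [20].** Let $\Pi$ and $\Pi'$ each project some set of qubits onto $|0\rangle$. Suppose $\Pi'C\Pi=\kappa J$, where $J^\dagger J=\Pi$ and $\kappa>0$ is known. Then $J$ can be applied exactly on the range of $\Pi$, using one extra qubit and $O(1/\kappa)$ calls to $C$, $C^\dagger$ and the reflections about these projectors.

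**Lemma 1.** *The product of two $d\times d$ integer matrices with $O(\log d)$-bit entries has Boolean circuits of depth $O(\log d)$ and size $O(d^{\omega+\epsilon})$.*

*Proof.* The exponent $\omega$ is the same over $\mathbb Q$ and $\mathbb C$ [21]. Clearing denominators gives a fixed integer bilinear algorithm that computes $cXY$, for $q\times q$ matrices, with $r\le q^{\omega+\epsilon/2}$ multiplications. Here $c$ is a positive integer. Recursing for $L=\lceil\log_qd\rceil$ levels computes $c^LXY$ with $O(Lr^L)$ operations on $O(\log d)$-bit integers.

Store each integer in carry-save form, modulo a sufficiently large power of two. Each of the $2L$ levels of fixed linear combinations then has constant depth. The one level of multiplications and the final division by $c^L$ have depth $O((\log\log d)^2)$. Every operation has size $\mathrm{polylog}(d)$. ∎

### 2. Exact oscillator states

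Let $G_K=\{z\in\mathbb Z+\frac12:|z|<K\}$, stored as a sign and a magnitude. Write $g(z)=e^{-\|z\|^2/\sigma^2}$ for scalars and for vectors.

**Lemma 2.** *Let $2\le\sigma\le K=2^b$ be powers of two. A circuit of depth $O(b)$ and size $\mathrm{poly}(b)$ maps $|\nu\rangle$, for $\nu\in\{0,1\}$, exactly to the normalization of $\sum_{z\in G_K}z^\nu g(z)|z\rangle$.*

*Proof.* It suffices to prepare amplitudes proportional to

$$f_\nu(k)=\big((k+\tfrac12)/\sigma\big)^\nu\,g(k+\tfrac12),\qquad k=\sum_{i<b}2^ik_i.$$

We control the two preparations on $\nu$, and a Hadamard gate then turns the control into the sign bit.

Put $\lambda_i=\max(1,2^{i+1}/\sigma)$ and $\Lambda(k)=\prod_i\lambda_i^{k_i}$. Start from the product state with amplitudes proportional to $p(k)=\Lambda(k)\exp(-\sum_i4^ik_i/\sigma^2)$. Then

$$\frac{f_\nu(k)}{p(k)}=\frac{((k+\frac12)/\sigma)^\nu}{\Lambda(k)}\;\exp\Big[-\frac1{\sigma^2}\Big(\frac14+\sum_i2^ik_i+\sum_{i<j}2^{i+j+1}k_ik_j\Big)\Big].$$

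We realize this ratio as the amplitude for a set of flag qubits to remain zero. The exponential is a product of $O(b^2)$ factors in $[0,1]$, each depending on at most two bits. Each takes one controlled rotation of a fresh flag, and together they fit in $O(b)$ layers.

Call the first factor $\rho$. Considering the leading bit of $k$ shows that $\rho\le1$. Since $\Lambda(k)$ is a power of two, $\rho$ has $t=O(b^2)$ binary digits, and it is computed by additions and a shift in depth $O(b)$. Following Ref. [22], we use Hadamards to prepare a uniform $t$-bit integer $a$, flag the event $a\ge2^t\rho$, and repeat the Hadamards. The all-zero amplitude is $\rho$.

Finally,

$$\|p\|^2\le\sigma\prod_{j\ge0}\big(1+4^{j+1}e^{-2\cdot4^j}\big)\le2\sigma,\qquad \|f_\nu\|^2\ge\frac{\sigma}{8e^2},$$

where the second bound uses the terms $\sigma/2\le k<\sigma$. The success amplitude $\|f_\nu\|/\|p\|$ is thus known and at least $1/(4e)$, so exact amplification applies. ∎

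### 3. Many copies of an orthogonal matrix

**Lemma 3.** *Let $d$ be a power of two, $O\in\mathbb O(d)$ and $m\le d$. Then $O^{\otimes m}$, acting on $m$ registers of $\log_2d$ qubits, has an exact circuit of depth $O(\log d)$ and size $O(d^{\omega+\epsilon})$. Only $O(d^2\log d)$ single-qubit gates depend on $O$, and they can be computed in $O(d^{\omega+\epsilon})$ operations.*

*Proof.* By padding, assume that $d$ exceeds a large constant. Steps (i)–(iii) treat one register, and step (iv) treats all $m$. Set

$$\sigma=64d^2,\qquad K=d\sigma,\qquad K'=2dK,\qquad Q=16dK.$$

Round each entry of $O$ to the nearest multiple of $2/Q$, and call the result $A$. Then $\eta:=\|A-O\|\le d/Q=1/(16K)$.

**(i) Rounded shears.** Let $v=(z,w)$ with $z,w\in(\mathbb Z+\frac12)^d$. Let $\xi=(\xi_1,\xi_2,\xi_3)$ with $\xi_i\in\{0,\frac1Q,\dots,\frac{Q-1}Q\}^d$. Define $v'=(z',w')$ by

$$\tilde w=w+\lfloor Az+\xi_1\rfloor,\qquad z'=z-\lfloor A^T\tilde w+\xi_2\rfloor,\qquad w'=\tilde w+\lfloor Az'+\xi_3\rfloor.$$

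For fixed $\xi$, each of the three steps is a bijection.

If $a\in Q^{-1}\mathbb Z$, the average of $\lfloor a+j/Q\rfloor$ over $0\le j<Q$ is exactly $a$. Both $A$ and $A^T$ map half-integer vectors into $Q^{-1}\mathbb Z^d$. Averaging over $\xi_3,\xi_2,\xi_1$ in turn therefore gives

$$\mathbb E_\xi\,w'=Bz+(I-AA^T)w,\qquad B:=2A-AA^TA. \tag{5}$$

Now let $v\in G_K^{2d}$, so that $\|v\|\le r_0:=K\sqrt{2d}$. Consider the ideal shears, with $O$ in place of $A$ and no rounding. Each has norm at most 2, and they compose to the isometry $(z,w)\mapsto(-O^Tw,Oz)$.

On a vector of norm at most $9r_0$, a rounded shear differs from the ideal one by at most $9\eta r_0+\sqrt d\le2\sqrt d\le r_0$. The successive inputs thus have norms at most $r_0$, $3r_0$ and $7r_0$, and the total error is at most $(4+2+1)\,2\sqrt d=14\sqrt d$. Hence $v'\in G_{K'}^{2d}$, and $\Delta:=\|v'\|^2-\|v\|^2$ satisfies

$$|\Delta|\le14\sqrt d\,(2r_0+14\sqrt d)\le64dK=\sigma^2. \tag{6}$$

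Moreover $\Delta$ is an integer, because squares of half-integers lie in $\mathbb Z+\frac14$.

We store coordinates modulo $64dK$, with centered representatives. The shears are then permutations of all register contents, and no wraparound occurs for $v\in G_K^{2d}$.

**(ii) A circuit with a known block.** Let $\mathcal N_K^2=\sum_{v\in G_K^{2d}}v_1^2\,g(v)^2$. Converting $x$ to one-hot form and applying Lemma 2 to each of $2d$ coordinates gives the encoders

$$\mathcal E|x\rangle=\frac1{\mathcal N_K}\sum_{v\in G_K^{2d}}z_x\,g(v)|v\rangle,\qquad \mathcal E'|y\rangle=\frac1{\mathcal N_{K'}}\sum_{v\in G_{K'}^{2d}}w_y\,g(v)|v\rangle.$$

Define the circuit $C_1$ as follows.

1. Apply $\mathcal E$, and use Hadamards to prepare the uniform superposition of $\xi$.
2. Compute the bits $t_i$ of the integer $\sigma^2-\Delta$, which is nonnegative by Eq. (6). For each $i$, rotate a fresh flag so that its zero amplitude is $e^{-2^it_i/\sigma^2}$. Uncompute the bits.
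3. Apply $v\mapsto v'$.
4. Repeat the Hadamards on $\xi$, and run the circuit for $\mathcal E'$ backwards.

Step 2 multiplies the all-zero branch by $e^{\Delta/\sigma^2-1}=e^{-1}g(v)/g(v')$. This cancels the change in the Gaussian weight exactly. The block of $C_1$ therefore has entries

$$\frac{e^{-1}}{\mathcal N_K\mathcal N_{K'}}\sum_{v\in G_K^{2d}}g(v)^2\,z_x\;\mathbb E_\xi\,w'_y=\kappa B_{yx},\qquad\kappa=\frac{\mathcal N_K}{e\,\mathcal N_{K'}}. \tag{7}$$

The equality uses Eq. (5) and the invariance of $g$ and $G_K^{2d}$ under changing the sign of any one coordinate.

To bound $\kappa$, write $\mathcal N_K^2=\mu_2(K)\mu_0(K)^{2d-1}$, where $\mu_j(K)=\sum_{z\in G_K}z^jg(z)^2=\Theta(\sigma^{j+1})$ for $j=0,2$. For $|z|>K$ we have $g(z)^2\le e^{-d^2}g(z)$. Thus $\mu_j(K')/\mu_j(K)=1+O(e^{-d^2})$, and $\kappa\ge1/3$ for large $d$. The number $\kappa$ does not depend on $O$, and is computed once from sums of $\mathrm{poly}(d)$ terms.

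**(iii) Canceling the residual.** The explicit matrix $E=O-B$ satisfies

$$\|E\|\le2\eta+(1+\eta)^3-1\le9\eta\le1/d.$$

We may therefore define $\phi_{yx}=\arccos(dE_{yx})$.

On input $|x\rangle$, the circuit $C_2$ prepares uniform superpositions of an index $y$ and a sign $s=\pm1$, and applies the phase $e^{is\phi_{yx}}$. It then applies Hadamards to $s$ and $x$, and swaps the two index registers. Its block has entries $d^{-1}\cos\phi_{yx}=E_{yx}$.

Prepare a selector qubit in $(|0\rangle+\sqrt\kappa|1\rangle)/\sqrt{1+\kappa}$. Apply $C_1$ if it is 0 and $C_2$ if it is 1, and then unprepare it. The resulting block is

$$\frac{\kappa B+\kappa E}{1+\kappa}=\frac{\kappa}{1+\kappa}\,O.$$

The prefactor is at least $1/4$, so exact amplification implements $O$ with a constant number of calls.

**(iv) Sharing the work.** The one-register circuit consists of a constant number of stages. The stages that do not depend on $O$ have depth $O(\log d)$ and size $d\,\mathrm{polylog}(d)$, and we run $m$ copies of them in parallel. The remaining stages are of two kinds:

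- writing $Az$ or $A^Tz$ into a scratch register by bitwise XOR, for a stored vector $z$;
- applying the phase $e^{is\phi_{yx}}$.

An inactive control is handled by using $z=0$ or $s=0$.

For the first kind, collect the $m$ vectors as the columns of a matrix $Z$. All the results are read from the integer product $(QA/2)(2Z)$, or its analogue with $A^T$. Lemma 1 computes this product, with the bits of $A$ loaded by $O(d^2\log d)$ gates equal to $I$ or $X$.

For the second kind, the total phase is

$$\exp\Big(i\sum_{x,y}\phi_{yx}M_{yx}\Big),\qquad M=\sum_{j=1}^m s_j\,e_{y_j}e_{x_j}^T.$$

The matrix $M$ is the product of a $d\times m$ and an $m\times d$ matrix with entries in $\{0,\pm1\}$. We compute it by Lemma 1, apply one phase gate to each bit of its two's-complement entries, and uncompute it.

On every basis state, these shared circuits act as the $m$ separate stages would, and they restore their workspace. The whole circuit therefore implements $O^{\otimes m}$. The classical cost is dominated by the two matrix products in $B$. ∎

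### 4. From particles to modes

We use an exact version of the antisymmetrization method of Berry et al. [15]. For $S=\{s_1<\dots<s_k\}$, let

$$|{\wedge}S\rangle=\frac1{\sqrt{k!}}\sum_{\pi}\mathrm{sgn}(\pi)\,|s_{\pi(1)},\dots,s_{\pi(k)}\rangle\,|0\rangle^{\otimes(n-k)},$$

where $\pi$ ranges over the permutations of $[k]$, and each of the $n$ registers holds a label in $\{0,\dots,n\}$.

**Lemma 4.** *A circuit of depth $O(\log n)$ and size $n^2\,\mathrm{polylog}(n)$ maps $|S\rangle$ exactly to $|\chi_k\rangle|{\wedge}S\rangle$, where $|\chi_k\rangle$ depends only on $k=|S|$.*

*Proof.* Let $L$ be the least power of two with $L\ge n^2$. Give each occupied mode a key in uniform superposition over $L$ values, and flag any repetition. The keys are distinct with a known probability $p_k\ge1/2$. Controlled on $k$, rotate further flags so that their all-zero amplitude is $(2p_k)^{-1/2}$. The success amplitude is now $2^{-1/2}$ for every input, so exact amplification yields the uniform superposition of distinct keys.

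Next, replace $(S,\text{keys})$ by the sorted list of keys and the list of occupied modes in key order, both padded with zeros. This map and its inverse are computed by all-pairs comparison, counting and selection, within the stated bounds. Multiply by the sign of the ordering, which is given by the parity of its inversions.

Each set of $k$ keys occurs exactly once with each ordering of $S$. The sorted keys therefore factor out as $|\chi_k\rangle$. ∎

To prove Theorem 1, let $\tilde V=1\oplus V\oplus I$ have dimension $d/2$, the least power of two exceeding $n$. The matrix $O=\mathrm{Re}\,\tilde V\otimes I+\mathrm{Im}\,\tilde V\otimes iY$ is real orthogonal. It acts as $\tilde V$ when the extra qubit is in the $+1$ eigenstate of $Y$, so Lemma 3 implements $\tilde V^{\otimes n}$. Expanding determinants gives

$$\tilde V^{\otimes n}|{\wedge}S\rangle=\sum_{|T|=|S|}\det(V_{T,S})\,|{\wedge}T\rangle.$$

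By Eq. (1), applying the circuit of Lemma 4, then $\tilde V^{\otimes n}$, then the inverse of the first circuit implements $\Gamma(V)$ and restores all ancillas.

To sample $V$, draw a matrix $G$ of independent standard complex Gaussians. Put $V=GT^{-1}$, where $T$ is the upper triangular Cholesky factor of $G^\dagger G$. Then $V$ is Haar random [23], and real Gaussians give the Haar measure on $\mathbb O(n)$. By block recursion, Cholesky factorization and triangular inversion cost $O(n^{\omega+\epsilon})$ operations. ∎

## B. Proof of Theorem 2

The following lemma is a form of the Killip–Nenciu matrix model [16]. We include a proof.

**Lemma 5.** *Every $O\in\mathbb{SO}(N)$ equals $WD(\boldsymbol\theta)W^T$ for some $W\in\mathbb O(N)$ and $\boldsymbol\theta\in[0,\pi]^{N-1}$, computable in $O(N^3)$ operations. If $O$ is Haar random, then the $\theta_j$ are independent, with densities proportional to $\sin^{j-1}\theta_j$.*

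*Proof.* Write the last column of $O$ as $(a\sin\theta_{N-1},\cos\theta_{N-1})$, with $a\in\mathbb R^{N-1}$ a unit vector. Let $H\in\mathbb O(N-1)$ be the reflection, or the identity, that sends $a$ to $e_{N-1}$. Comparing last columns gives

$$HOH^T=R_{N-1}(\theta_{N-1})\,O',\qquad O'\in\mathbb{SO}(N-1).$$

If $O$ is Haar random, its last column is uniform on the sphere, so $\theta_{N-1}$ has density proportional to $\sin^{N-2}\theta_{N-1}$. Invariance under right multiplication by $\mathbb{SO}(N-1)$ shows that $O'$ is Haar random and independent of that column.

The next reflection lies in $\mathbb O(N-2)$ and commutes with $R_{N-1}$. Iterating therefore conjugates $O$ to $R_{N-1}\cdots R_1$.

A product containing each $R_j$ once depends only on the relative order of each pair $R_j,R_{j+1}$. If $R_{j+1}$ is to the left of $R_j$, the product can be written $XY$, where $X$ contains the indices above $j$ and $Y$ contains the rest. Its conjugate $YX$ reverses that one relative order. Doing this for every odd $j$ gives $D(\boldsymbol\theta)$. Accumulating all the reflections and rotations into $W$ costs $O(N^3)$ operations. ∎

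Extend $c_j\mapsto c_{2j-1}$, for $j\le2n$, to a permutation of all $4n$ Majoranas on $2n$ qubits. A unitary $F$ realizing this permutation maps Pauli strings to Pauli strings, so it is Clifford. It is thus a product of a constant number of single-qubit layers and invertible linear maps over $\mathbb F_2$ [24]. By reversible computation, it has depth $O(\log n)$ and size $O(n^2)$.

For real $W$, the unitary $\Gamma(W)$ transforms creation and annihilation operators by the same matrix. Hence $\Gamma(W)c_{2j-1}\Gamma(W)^\dagger=\sum_kW_{kj}c_{2k-1}$, and so

$$P_Wc_jP_W^\dagger=\sum_{k\le2n}W_{kj}c_k\qquad(j\le2n).$$

The operators $c_1,\dots,c_{2n}$ generate the algebra of the first $n$ qubits, so conjugation by $P_W$ preserves that algebra. The right side of Eq. (2) thus acts trivially on the other $n$ qubits. On $c_1,\dots,c_{2n}$ it acts by $WD(\boldsymbol\theta)W^T$. Lemma 5 now gives Eq. (2).

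For the sampling claim, let $O=W_0D(\boldsymbol\theta)W_0^T$ be Haar random, and let $W_1$ be an independent Haar random element of $\mathbb O(2n)$. Then $W_1OW_1^T$ is Haar random in $\mathbb{SO}(2n)$. It equals $WD(\boldsymbol\theta)W^T$ with $W=W_1W_0$, and $(W,\boldsymbol\theta)$ has the law (3).

The resource bounds follow from Theorem 1 on $2n$ modes. Sampling draws $W$ and $\boldsymbol\theta$ directly, so it does not need the $O(n^3)$ decomposition. ∎

## C. Proofs of Proposition 1 and Corollary 1

*Proposition 1.* Let $a,b$ be the first two rows of $O$. The diagonal part of $U_O^\dagger Z_1U_O$ is

$$\sum_q(a_{2q-1}b_{2q}-a_{2q}b_{2q-1})Z_q.$$

For $\Gamma(V)$ the coefficients are $|V_{1q}|^2$. In both cases they are all nonzero almost surely. The first output qubit then depends on all $n$ inputs, which requires depth at least $\log_2n$.

For a fixed layout of $s$ gates, the block is a smooth function of $O(s)$ real parameters. There are countably many layouts, and both groups have dimension $\Theta(n^2)$. For a small enough constant $c$, circuits with $s\le cn^2$ therefore reach only a null set. ∎

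*Corollary 1.* Every FLO unitary has a nearest-neighbor matchgate circuit of depth $O(n)$ [1]. Cut it into $O(n/b)$ slices of depth $b$. In each slice, mark every $4b$-th bond. First apply the gates outside the forward light cones of the gates on marked bonds, and then apply the gates inside them.

This writes the slice as two layers of FLO unitaries on disjoint intervals of $O(b)$ qubits, with $O(n/b)$ intervals per layer. Apply Theorem 2 to each interval, and reuse the ancillas between layers. ∎

## D. Proof of Theorem 3

### 1. The Haar measure for any reduced word

Consider $N$ wires, initially in the order $1,\dots,N$. The letter $j$ exchanges the wires in positions $j$ and $j+1$. Call a word *reduced* if every pair of wires crosses exactly once. The next lemma extends the turnover rule of Ref. [1]. Lu [25] gives analogous formulas on complex flag manifolds.

**Lemma 6.** *Let $j_1,\dots,j_M$ be reduced, and let its $t$-th letter cross wires $a_t<b_t$. Draw the angles $\theta_t\in[0,2\pi)$ independently, with densities proportional to $|\sin\theta_t|^{b_t-a_t-1}$. Then $R_{j_M}(\theta_M)\cdots R_{j_1}(\theta_1)$ is Haar random in $\mathbb{SO}(N)$.*

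*Proof.* For the word $(1,\dots,N-1)(1,\dots,N-2)\cdots(1)$, the letter $j$ has exponent $j-1$, and this is Hurwitz's construction [26]. Indeed, the last row of $R_{N-1}\cdots R_1$ is uniform on the sphere, and the remaining factor is Haar random in $\mathbb{SO}(N-1)$ by induction.

Any two reduced words are connected by commutations and braid moves [27], and commutations do not change the law. A braid move involves three wires $a<b<c$. Put $r=c-b-1$ and $r'=b-a-1$. We must compare

- $X=R_1(\alpha)R_2(\beta)R_1(\gamma)$, with exponents $(r,\,r+r'+1,\,r')$;
- $X=R_2(\alpha)R_1(\beta)R_2(\gamma)$, with exponents $(r',\,r+r'+1,\,r)$.

In both cases the exponents $(0,1,0)$ give the Haar measure on $\mathbb{SO}(3)$. In the first case $|X_{13}|=|\sin\alpha\sin\beta|$ and $|X_{31}|=|\sin\beta\sin\gamma|$, and in the second these two expressions are exchanged. Both laws thus have density proportional to $|X_{13}|^r|X_{31}|^{r'}$ with respect to the Haar measure. ∎

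### 2. The line arrangement

Write $\mathsf s(t)=\sin\frac{\pi t}{2n}$ and $\mathsf c(t)=\cos\frac{\pi t}{2n}$. If $(x,y)$ is the crossing of $\ell_u$ and $\ell_v$, then for all real $w$,

$$x\,\mathsf s(w)-y\,\mathsf c(w)+\mathsf s(3w+h)=-4\,\mathsf s(w-u)\,\mathsf s(w-v)\,\mathsf s(u+v+w+h). \tag{8}$$

Indeed, by the product-to-sum formula the difference of the two sides is a linear combination of $\mathsf s(w)$ and $\mathsf c(w)$, and it vanishes at $w=u$ and $w=v$.

For $w\in\mathcal I\setminus\{u,v\}$ the right side is nonzero, since $u+v+w+h$ is a half-integer. So no three lines meet. The slopes increase with $u$, and every two lines cross once. The crossings therefore spell a reduced word, in which $\ell_u$ and $\ell_v$ start $|u-v|$ positions apart. Lemma 6 gives the Haar property, with $\binom{2n}2=n(2n-1)$ gates.

### 3. Counting two-qubit gates

For $u<v$, put $t=u+v+h$. Let $m\in[-n,n)$ be the integer with $t+m\equiv0\pmod{2n}$. By Eq. (8), the crossing has letter

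$$j=1+\#\{w\in\mathcal I\setminus\{u,v\}:(w-u)(w-v)\,\mathsf s(t+w)>0\}.$$

Three observations determine its parity.

- Exactly $v-u-1$ labels lie between $u$ and $v$.
- The number of $w\in\mathcal I$ with $\mathsf s(t+w)>0$ is congruent to $n+t$ modulo 2. It equals $n$ at $t=0$, and it changes by $\pm1$ when $t$ increases by one.
- The omitted values $\mathsf s(t+u)$ and $\mathsf s(t+v)$ have opposite signs exactly when $u<m<v$.

Since $n+h$ is even and $2v$ is odd,

$$j\equiv1+(v-u-1)+(n+t)+[u<m<v]\equiv1+[u<m<v]\pmod2.$$

The gate is therefore an $XX$ rotation exactly when $u<m<v$.

Fix $0\le m<n$. Such pairs with $t+m=0$ correspond to $m<v<n-m-h$. Those with $t+m=2n$ correspond to $\max(m,2n-2m-h)<v<n$. No other value of $t+m$ is possible, so the number of pairs is $\min(|n-2m-h|,\,n-m)$. For $m<0$, replace $(m,h)$ by $(-m,-h)$. Summing over $m$ gives

$$2n^2\int_0^1\min(|1-2x|,1-x)\,dx+O(n)=\frac23n^2+O(n).$$

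### 4. Depth

Here $u$ and $v$ may be in either order. Comparing coefficients of $\mathsf s(w)$ in Eq. (8) gives

$$x=-\mathsf c(2u+h)-2\,\mathsf c(u)\,\mathsf c(u+2v+h).$$

The crossings along $\ell_u$ therefore occur in increasing order of $k=\mathrm{dist}(u+2v+h,\,4n\mathbb Z)$.

Call a crossing *inner* if $t+m=0$, and *outer* if $t+m=\pm2n$. In the outer case $|v+m|<2n$ forces the sign to be that of $u+h$. So $v+m$ is constant on each class of crossings along $\ell_u$. Using $|v-m|+|v+m|\le2n$, we find

$$k=|v-m|\le2n-|u+h|\quad\text{(inner)},\qquad k=2n-|v-m|\ge2n-|u+h|\quad\text{(outer)}.$$

Thus the inner crossings come first.

Let $\delta<2n$ be the diameter of $\{u,v,m\}$. At fixed $u$ and $v+m$, it increases strictly with $|v-m|$. Assign the time $2\delta$ to inner crossings and $8n-2\delta$ to outer ones. These times are positive integers below $8n$, and they increase strictly along every line.

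Sorting the gates by time therefore only exchanges consecutive crossings with no common line, whose gates commute. Gates with equal times involve disjoint pairs of Majoranas, so they fit in two layers. The depth is at most $16n$.

### 5. Lower bound

Consider a circuit with $G$ $XX$ rotations. After merging consecutive $Z$ rotations on each qubit, at most $2G+n$ of them remain. The circuit then has at most $3G+n$ parameters. If $3G+n<n(2n-1)$, each of the finitely many such layouts reaches only a null subset of $\mathbb{SO}(2n)$. Hence $G\ge2n(n-1)/3$ almost surely. ∎
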